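# Closed-form two-spin precession angles to all orders, with an exponentially small error

Claude

*Autonomous unpublished manuscript*

## Abstract

The model IMRPhenomPv3 describes two-spin precession with closed-form Euler angles. They approximate the lowest-order precession equations at leading adiabatic order, without error control. We construct closed-form angles for the orbit-averaged equations at any post-Newtonian order, with radiation reaction, arbitrary spin directions and arbitrary spin-induced quadrupoles. For unequal masses, the spins and angles are elementary functions of the orbital velocity $v$, generated by an algebraic recursion. We prove an error bound for these series. Outside a discrete set of resonant mass ratios, the best truncation has error $O(e^{-c/v^3})$ as $v\to0$, which is exponentially small in the number of remaining precession cycles. The bound does not depend on how early the evolution starts. As an application we give explicit formulas for all terms of the precession phases that grow at low frequency. The results are analytic and concern the early inspiral.

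## I. Introduction

When the spins of a compact binary are misaligned with its orbit, the orbital plane precesses and modulates the gravitational-wave signal. Phenomenological models describe this by rotating a non-precessing waveform through three Euler angles $(\alpha,\beta,\epsilon)$. IMRPhenomP [1] used single-spin angles. Khan, Chatziioannou, Hannam and Ohme [2] obtained IMRPhenomPv3 by replacing them with the two-spin angles of Ref. [3]. These combine the conservative solution of Ref. [4] with a multiple-scale analysis (MSA) of radiation reaction, and they were carried over to IMRPhenomXPHM [5].

Later models gained accuracy by giving up the closed form in frequency. Some integrate the precession equations numerically [6,7]. Others solve the fast motion approximately and evolve the slow variables numerically [8,9]. The most complete model of the second kind that we know is pyEFPEHM [10], which extends the MSA to higher post-Newtonian (PN) orders.

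There has also been progress on the conservative problem. For arbitrary quadrupoles, the orbit-averaged 2PN motion is integrable [11], and the unaveraged motion separates through 2.5PN order [12]. Analytic solutions that include radiation reaction are known for nearly aligned spins [13], small spins [14] and leading spin-orbit coupling [15].

In this paper we solve the two-spin equations with radiation reaction to all orders in $v$, and bound the remainder. The construction contains every post-adiabatic order and the drift of the direction of the total angular momentum. It needs no elliptic functions and no numerical integration. To our knowledge, neither such a solution nor such a bound has been given before.

Several of the ideas are established. Averaging transformations are standard in inspiral modeling [16]. Exponential accuracy of one-frequency averaging goes back to Neishtadt [17]; see also Ref. [18]. Spin tilts at infinite separation were studied in Refs. [19,20], and nutational resonances in Ref. [21]. What is added here is a recursion that also integrates the slow motion in elementary terms, estimates that hold down to $v=0$, and the explicit coefficients.

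## II. Building the new angles

### A. Precession equations

We set $G=c=M=1$ and use

$$\mu_j=m_j/M,\qquad \eta=\mu_1\mu_2,\qquad \delta=\mu_1-\mu_2>0,\qquad \mathbf s_j=\mathbf S_j/\mu_j .$$

The companion of body $j$ is $j'$. The orbital normal is $\boldsymbol\ell$, and $v=(\pi f)^{1/3}$ for a quadrupole frequency $f$. The orbit-averaged quasicircular equations are

$$\dot{\mathbf s}_j=v^5\,\boldsymbol\Omega_j\times\mathbf s_j,\qquad \dot{\boldsymbol\ell}=v^5\,\boldsymbol\Omega_0\times\boldsymbol\ell,\qquad \dot v=\hat\eta\,v^9F, \tag{1}$$

with $\hat\eta=32\eta/5$ and $\boldsymbol\Omega_0\perp\boldsymbol\ell$. We assume the following structure.

**(H1)** Each $\boldsymbol\Omega$ is a linear combination of $\boldsymbol\ell,\mathbf s_1,\mathbf s_2$, plus a dissipative part equal to $\hat\eta v^6$ times a linear combination of their cross products. The coefficients, and $F$, are real polynomials in $v$, $v^6\ln v$ and the scalar products of the three vectors.

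**(H2)** $F=1+O(v^2)$, $\boldsymbol\Omega_0=O(v)$ and $\boldsymbol\Omega_j=a_j\boldsymbol\ell+O(v)$, where

$$a_j=\tfrac12\mu_{j'}(3+\mu_j),\qquad a_2-a_1=\tfrac32\delta .$$

The terms of order $v$ are linear in the spins.

**(H3)** A term of order $v^n$ has degree at most $n$ in the spins, and at most $n-3$ in the dissipative part.

This is the structure of the Taylor-expanded equations in current use [7,10], with $\dot v$ obtained from energy balance at fixed spin projections. It allows any PN order, spin-induced multipoles and adiabatic tidal terms. The masses and spin magnitudes are constant.

### B. Describing the co-precessing frame

Let $R=R_z(\alpha)R_y(\beta)R_z(-\epsilon)$ take the $z$ axis to $\boldsymbol\ell$, with the minimal-rotation condition $\dot\epsilon=\dot\alpha\cos\beta$ [22]. In this frame $\mathbf s_j$ has normal component $z_j$ and complex in-plane component $w_j$. Define

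$$X=(w_1,w_2,z_1,z_2),\qquad u=\hat\eta v^3,\qquad {}'=uv\,\frac{d}{dv}.$$

Spin $j$ rotates in this frame with the vector $\mathbf V=(\boldsymbol\Omega_j-\boldsymbol\Omega_0)/F$. With $V_+=V_x+iV_y$,

$$w_j'=i(V_zw_j-z_jV_+),\qquad z_j'=\operatorname{Im}(\bar V_+w_j). \tag{2}$$

In the variables $(w,\bar w,z)$, scalar products have real coefficients and cross products have imaginary ones. Therefore

$$X'=iaX+iP(X)+u\,G(X),\qquad a=\operatorname{diag}(a_1,a_2,0,0), \tag{3}$$

where $P=O(v)$ and $G=O(v^3)$ are series with **real** coefficients. This expresses the time-reversal symmetry of the conservative motion.

The Euler angles are singular at $\beta=0$, so we use

$$p=e^{i\epsilon}\tan(\beta/2),\qquad \Theta=\alpha-\epsilon ,$$

on which $R$ depends smoothly. Let $W$ be the complex in-plane component of $\boldsymbol\Omega_0/F$. The angular velocity of the frame gives $W=e^{i\epsilon}(i\beta'-\alpha'\sin\beta)$. Hence

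$$p'=-\tfrac i2\,(W-\bar Wp^2),\qquad \Theta'=-\operatorname{Re}(W\bar p). \tag{4}$$

### C. Issues with existing angles

The precession phases grow as $v^{-3}$. A relative frequency error of order $v^3$ or larger therefore accumulates without bound as the starting frequency is lowered.

The IMRPhenomPv3 angles omit conservative terms of relative order $v^2$, whose effect we compute in Sec. IV. The pyEFPEHM solution includes higher couplings. To retain elliptic functions, however, it replaces spin-dependent coefficients by their averages and imposes a linear relation between $z_1$ and $z_2$ (Sec. IV B of Ref. [10]). Both models are validated numerically, without an error bound.

### D. Upgrading to all orders

Introduce $Y=(\zeta_1,\zeta_2,c_1,c_2)$, where the $c_j$ are real constants and $\zeta_j'=i\omega_j\zeta_j$. The real frequencies $\omega_j=a_j+\nu_j$ depend only on $v$ and the constants

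$$I=(\rho_1,\rho_2,c_1,c_2),\qquad \rho_j=|\zeta_j|^2 .$$

We seek $X=Y+O(v)$ as a series whose terms are $v^n(\ln v)^m$, with $6m\le n$, times monomials in $\zeta_j,\bar\zeta_j,c_j$. We call $n$ the *order* of a term. Its *weight* $k=(k_1,k_2)$ consists of its eigenvalues under

$$K_j=\zeta_j\partial_{\zeta_j}-\bar\zeta_j\partial_{\bar\zeta_j},$$

and we put $|k|=|k_1|+|k_2|$. Rotational symmetry requires $k_1+k_2=1$ in $w_j$ and $p$, and $k_1+k_2=0$ in $z_j$. On such series the prime acts as $uD+i\,\omega\cdot K$, where $D=v\partial_v$.

Separate real and imaginary coefficients by writing

$$X=A+iuB,\qquad P(X)=P^e+iuP^o,\qquad G(X)=G^e+iuG^o .$$

Because $P$ and $G$ have real coefficients, every term of $P^o$ and $G^o$ contains a factor $B$ or $\bar B$. With $\mathcal M=\omega\cdot K-a$, Eq. (3) becomes

$$\begin{aligned}\mathcal MA&=\mathcal R:=P^e+u^2G^o-uD(uB),\\ \mathcal MB&=\mathcal S:=DA+P^o-G^e .\end{aligned}\tag{5}$$

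Let $\Pi$ project on the secular terms: weight $(1,0)$ in $w_1$, weight $(0,1)$ in $w_2$, and weight zero in scalars. On any other term $a\cdot K-a$ has eigenvalue $\frac32\delta\,l$, where $l$ is a nonzero integer and $|k|\le2|l|+1$. The modulus of this eigenvalue is therefore at least $\delta|k|/2$.

We fix the freedom to shift the phases of $\zeta_j$ by setting $\Pi B=0$. Then (5) is solved by

$$\begin{aligned}(1-\Pi)A&=\mathcal M^{-1}(1-\Pi)\mathcal R, & \nu_j&=\frac{\Pi\mathcal R_{w_j}}{\Pi A_{w_j}},\\ \Pi A&=Y+D^{-1}\Pi(G^e-P^o), & B&=\mathcal M^{-1}(1-\Pi)\mathcal S .\end{aligned}\tag{6}$$

Three observations show that (6) defines a unique series solving (5).

1. The numerator and denominator of $\nu_j$ are both divisible by $\zeta_j$, and $\Pi A_{w_j}/\zeta_j=1+O(v)$. There is thus no singularity for aligned spins.

2. The one equation not imposed in (6) is $\Pi\mathcal R_{z_j}=0$. Reality of $z_j$ means that $A_{z_j}$ is even and $B_{z_j}$ odd under $\zeta\leftrightarrow\bar\zeta$. The right side of (3) for $z_j$ is then real, so $\mathcal R_{z_j}$ is odd and $\mathcal S_{z_j}$ is even. Since $\mathcal M$ reverses this parity, (6) preserves reality. Weight-zero monomials are even, so $\Pi\mathcal R_{z_j}=0$.

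3. At order $n$, $A$ and $\nu$ depend only on lower orders, and $B$ then follows. The operator $D$ is invertible at every order $n\ge1$.

By (H3) and induction, the order-$n$ terms of $A$ and $B$ have spin degree at most $n+1$. Those of $\nu$ and $W(X)$ have spin degree at most $n$.

For the frame, put $\Theta=\Phi_0+Q$ with $\Phi_0'=\omega_0$. Equation (4) is solved by

$$\begin{aligned}p&=(\omega\cdot K)^{-1}\left[-\tfrac12(W-\bar Wp^2)+iuDp\right],\\ \omega_0&=-\Pi\operatorname{Re}(W\bar p),\\ Q&=-(i\omega\cdot K)^{-1}\left[(1-\Pi)\operatorname{Re}(W\bar p)+uDQ\right].\end{aligned}\tag{7}$$

These equations are also recursive. The order-$n$ term of $p$ has spin degree at most $n$, so its weights obey $|k|\le n$. Through order $N$, all divisors are therefore controlled by

$$\gamma_N=\min\Big\{\delta,\ \min_{k_1+k_2=1,\ |k|\le N}\frac{|a_1k_1+a_2k_2|}{|k|}\Big\}. \tag{8}$$

This vanishes only if $a_1=\frac32n\delta$, that is, at

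$$\delta=\delta^*_n:=\sqrt{(6n+3)^2+7}-(6n+3),\qquad 3\le2n+1\le N .$$

These are the nutational resonances at infinite separation. The ratio in (8) tends to $3\delta/4$ for large $|k|$. Hence $\gamma_\infty=\inf_N\gamma_N$ is positive unless $\delta$ equals some $\delta_n^*$.

Denote truncation at order $N$ by a subscript. The new model is

$$\begin{gathered}\Phi_b=\int\frac{\omega_{b,N}(I,v)}{\hat\eta v^4}\,dv\quad(b=0,1,2),\qquad \zeta_j=\zeta_j^\infty e^{i\Phi_j},\\ \beta=2\arctan|p_N|,\qquad \epsilon=\arg p_N,\qquad \alpha=\epsilon+\Phi_0+Q_N .\end{gathered}\tag{9}$$

The integral is taken term by term, with no added constant. It is a finite sum of powers and logarithms. We call the resulting rotation $R_N$.

## III. Comparison to the exact solution

### A. Error measure and main theorem

Let $d(R,R_N)$ be the rotation angle of $RR_N^{-1}$. In the spin-$\ell$ representation, the generator of a rotation about any axis has norm $\ell$. Twisting up with $R_N$ in place of $R$ therefore changes the vector of multipoles $(h_{\ell m})_m$ by a relative amount at most $\ell\,d(R,R_N)$.

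**Theorem.** Assume (H1)–(H3). There are constants $\theta,C>0$, depending only on bounds for the degrees and coefficients of the polynomials in (H1), with the following property. Let $|\mathbf s_j|\le s$ with $0<s\le1$, let $N\ge11$, and let $r>0$ satisfy

$$r(s+r)\le\theta\gamma_N,\qquad N\eta r^3\le\theta\gamma_N . \tag{10}$$

Put $x=(v/r)[1+\ln(r/v)]^{1/6}$. For every solution of (1) there are constants $c_j,\zeta_j^\infty$ and inertial axes, all independent of $N$, such that for $0<v\le r$

$$|X-X_N|\le Cs\,\frac{x^{N+1}}{u^2},\qquad d(R,R_N)\le C\,\frac{x^{N+1}}{u^3}. \tag{11}$$

The constants and axes may instead be fixed by matching $X_N$ and $R_N$ to the solution at any $v_0\le r$. Then (11) holds on $[v_0,r]$, with the same $C$ for all $v_0$. For the bound on the spins, $\gamma_N$ may be replaced by $\delta$.

We prove the theorem in the next two subsections. Throughout, $\gamma=\gamma_N$, spins are measured in units of $s$, and $C$ may change from line to line.

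### B. Residual of the truncated series

Assign the size $r^n|\ln r|^m3^g$ to a monomial with factor $v^n(\ln v)^m$ and spin degree $g$. Let $\|f\|$ be the sum of the absolute coefficients of $f$ times these sizes. This norm is submultiplicative. For vectors we take the largest component norm.

For a series with parts $f_n$ of order $n\ge1$, also define $\|f\|_-=\sum_n\|f_n\|/n$. By (10), $r\le\theta^{1/2}$, so we may assume $|\ln r|\ge1$. At order $n$, $D$ then equals $n$ plus an operator of norm at most $n/6$. Hence

$$\|Df\|_-\le\tfrac76\|f\|,\qquad \|D^{-1}f\|\le\tfrac65\|f\|_-,\qquad \|\tilde ff\|_-\le\|\tilde f\|\,\|f\|_- .$$

If $f$ has order at most $N$, then also $\|f\|\le N\|f\|_-$.

**Lemma.** For small enough $\theta$, the norms of $X_N-Y$, $p_N$ and $\nu_N$ are at most $C\theta$. The truncated series satisfy (3) and (4) up to residuals of norm at most $C$ that contain only orders above $N$.

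*Proof.* Regard (6), truncated at order $N$, as a map on triples $(A-Y,\nu,B)$ with no order-zero term. Use the norm

$$\max\big\{\theta^{-1/2}\|A-Y\|,\ \theta^{-1/2}\|\nu\|/\gamma,\ \gamma\|B\|_-\big\}, \tag{12}$$

and work in its unit ball.

The second condition in (10) gives

$$\|uB\|\le\hat\eta r^3N\|B\|_-\le C\theta,\qquad \|uD(uB)\|\le C\theta^2\gamma .$$

In particular $\|A\|+\|uB\|\le4$. On this set the expansion of $1/F$ converges for small $r$. By (H2), $P$, $G$, $W$ and their first two derivatives with respect to $X$ and $\bar X$ are bounded by $Cr(s+r)\le C\theta\gamma$.

Each term of $P^o$ and $G^o$ contains $B$ or $\bar B$. Therefore

$$\|P^o\|_-\le C\theta\gamma\|B\|_-\le C\theta,\qquad \|u^2G^o\|\le C\theta\gamma ,$$

and so

$$\|\mathcal R\|\le C\theta\gamma,\qquad \|G^e-P^o\|_-\le C\theta,\qquad \|\mathcal S\|_-\le C\theta^{1/2}. \tag{13}$$

On a nonsecular weight $k$, $\mathcal M$ is multiplication by a number of modulus at least $\gamma|k|/2$, plus the series $\nu\cdot k$. That series has norm at most $\theta^{1/2}\gamma|k|$. A geometric series gives, in both norms,

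$$\|\mathcal M^{-1}\|\le\frac{4}{\gamma|k|}\quad\text{on weight }k. \tag{14}$$

The image under (6) thus obeys

$$\|A-Y\|\le C\theta,\qquad \|\nu\|\le C\theta\gamma,\qquad \gamma\|B\|_-\le C\theta^{1/2}.$$

Its norm (12) is at most $C\theta^{1/2}$.

Now take two triples a distance $t$ apart. The same estimates bound the differences of the three quantities in (13) by their right sides multiplied by $t$. The resolvent identity and (14) bound the change in $\mathcal M^{-1}$ by $C\theta^{1/2}t/\gamma$. The images are therefore at most $C\theta^{1/2}t$ apart.

For small $\theta$ the map is a contraction of the unit ball. By uniqueness of the recursion, its fixed point is the truncated formal solution. So far we have used only $\gamma\le\delta$.

For (7), the definition (8) gives the bound (14) for $(\omega\cdot K)^{-1}$ on every weight that occurs. Both $\|W\|$ and the operator norm of $uD$ on orders up to $N$ are at most $C\theta\gamma$. The equation for $p$ is thus a contraction of $\|p\|\le1$, with image in $\|p\|\le C\theta$. The same argument applies to $Q$.

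Finally insert the truncations in (3) and (4). The residuals vanish through order $N$ by construction. The factor $1/|k|$ in (14) bounds $K_jX_N$, $K_jp_N$ and $K_jQ_N$ by $C$. All other terms were bounded above. ∎

### C. From the residual to the error

For $v\le r$ we have $x\le1$ and

$$|v^n(\ln v)^m|\le x^n\,r^n|\ln r|^m .$$

On the domain $\mathcal D=\{|\zeta_j|\le2,\ |c_j|\le2\}$, the residuals are therefore at most $Cx^{N+1}$.

Also $x(\tilde v)\le(\tilde v/v)^{5/6}x(v)$ for $\tilde v\le v$. Since $\frac56(N+1)\ge10$,

$$\int_0^v\frac{x^{N+1}}{u^l}\,\frac{d\tilde v}{\tilde v}\le\frac{x(v)^{N+1}}{u(v)^l},\qquad l=1,2,3. \tag{15}$$

*Spins.* The norm controls values and first derivatives on $\mathcal D$. By the lemma, $X_N-Y$ and its $Y$ derivative are at most $C\theta$ there. An exact solution has $|w_j|,|z_j|\le1$. By contraction, the equation $X_N(\tilde Y,v)=X(v)$ has a unique solution $\tilde Y(v)\in\mathcal D$, and it is smooth in $v$.

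Differentiate this equation and subtract the equation obeyed by $X_N$. The right sides of (3) cancel, and $\partial_YX_N$ has a bounded inverse. Thus

$$\tilde c_j'=O(x^{N+1}),\qquad \tilde\zeta_j'=i\omega_{j,N}(\tilde I,v)\,\tilde\zeta_j+O(x^{N+1}).$$

The frequencies are real, so $\tilde I'=O(x^{N+1})$. By (15), $\tilde I$ has a limit $I$ at $v=0$, and $|\tilde I-I|\le Cx^{N+1}/u$.

Define $\Phi_j$ by (9) with this $I$. The frequencies are Lipschitz in $I$, so

$$(\tilde\zeta_je^{-i\Phi_j})'=O(x^{N+1}/u).$$

By (15) again, $\tilde\zeta_je^{-i\Phi_j}$ has a limit $\zeta_j^\infty$, with $|\zeta_j^\infty|^2=\rho_j$, and stays within $Cx^{N+1}/u^2$ of it. Applying $X_N$ gives the first bound in (11).

*Frame.* The body angular velocity of $R_N$ is linear in $p_N'$, $\bar p_N'$ and $\Theta_N'$, with bounded coefficients for $|p_N|\le1$. It therefore differs from $(W(X_N),0)$ by $O(x^{N+1})$. By the spin bound, it differs from the exact value $(W(X),0)$ by $O(x^{N+1}/u^2)$.

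The magnitude of this difference is the angular speed of $RR_N^{-1}$. By (15), $RR_N^{-1}$ converges as $v\to0$ and stays within $Cx^{N+1}/u^3$ of its limit. Choose the inertial axes so that the limit is the identity. This gives the second bound.

*Constants.* As $v\to0$, the quantities $X_N-Y$, $p_N$, $Q_N$ and all terms of $\Phi_b$ beyond $\ln v$ tend to zero. Hence

$$z_j\to c_j,\qquad w_je^{-i\Phi_j}\to\zeta_j^\infty,\qquad R\,R_z(-\Phi_0)\to1 ,$$

so the constants and axes do not depend on $N$.

For matching at $v_0$, start each integration at $v_0$. The integrals are still bounded by (15). ∎

### D. Results for the best truncation

**Corollary.** Suppose $\gamma_\infty>0$ and $2v(s+2v)\le\theta\gamma_\infty$. With $N=\lfloor\theta\gamma_\infty/(8\eta v^3)\rfloor$,

$$d(R,R_N)\le\frac{C}{(\eta v^3)^3}\exp\left(-\frac{\theta\gamma_\infty}{16\,\eta v^3}\right). \tag{16}$$

The same $R_N$ obeys this bound at all lower frequencies.

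*Proof.* Take $r=2v$. Then (10) holds, and $N\ge\lfloor2/v\rfloor\ge11$ for small $\theta$. Moreover $x=\frac12(1+\ln2)^{1/6}<e^{-1/2}$, so (11) gives (16). The last statement holds because $x^{N+1}/u^3$ increases with $v$ at fixed $r$. ∎

The number of precession cycles after $v$ is $O(1/\eta v^3)$. For a fixed nonresonant binary, the closed form therefore reaches any small tolerance $\varepsilon$ on the whole inspiral except its last $O(\ln\varepsilon^{-1})$ cycles.

Truncation is necessary in general. Keep only the leading spin-orbit and spin-spin terms, with $F=1$. The part of (7) linear in the spins then gives the coefficient of $\zeta_1$ in $p$ as

$$-\frac{v}{2\mu_2}\sum_{m\ge0}\left(\frac{iu}{a_1}\right)^m\,\prod_{l=0}^{m-1}(3l+1).$$

This series diverges. It also shows that the scaling $r\propto N^{-1/3}$ in the lemma cannot be improved.

## IV. Explicit angles

### A. Input equations

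We now compute all growing terms of the phases. Let $\kappa_j$ be the quadrupole constants, equal to 1 for black holes, and put

$$\xi_j=\kappa_jz_j+z_{j'},\qquad b_j=\tfrac12(3+\mu_j)-\tfrac32v\xi_j .$$

The PN equations [7,9,23,24] are

$$\begin{aligned}\boldsymbol\Omega_j&=\mu_{j'}\big(b_j\boldsymbol\ell+\tfrac12v\,\mathbf s_{j'}\big)+v^2a_j^{(2)}\boldsymbol\ell+O(v^3),\\ \boldsymbol\Omega_0&=v\,(b_1\mathbf s_{1\perp}+b_2\mathbf s_{2\perp})+O(v^3),\\ F&=1+F_2v^2+F_3v^3+O(v^4),\end{aligned}$$

with

$$a_j^{(2)}=\left(\tfrac98-\tfrac54\eta\right)\mu_{j'}+\tfrac{15}8\eta-\tfrac1{24}\eta^2,$$

$$F_2=-\tfrac{743}{336}-\tfrac{11}4\eta,\qquad F_3=4\pi-\tfrac1{12}\sum_j(113\mu_j+75\mu_{j'})z_j .$$

The $v^3$ coefficient of $\boldsymbol\Omega_j-\boldsymbol\Omega_0$ is linear in the spins. Published versions of its spin-spin part differ [7], so we keep it as an input. Write its normal component as $U_j$ and its in-plane part as $T_jw_j+\tilde T_jw_{j'}$. Only $g_j^{(3)}=U_j-T_jz_j$ will enter the result.

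Up to $O(v^4)$, Eq. (2) now reads

$$Fw_j'=i\,(g_jw_j+vf_jz_jw_{j'}),\qquad Fz_j'=-vf_j\operatorname{Im}(w_j\bar w_{j'}), \tag{17}$$

where

$$\begin{aligned}g_j&=a_j+v\,[d_jz_j-\mu_{j'}(z_1+z_2)]+v^2\big[a_j^{(2)}-\tfrac32z_j\xi_j\big]+v^3g_j^{(3)},\\ f_j&=\tfrac32(1-v\xi_{j'})-v^2\tilde T_j,\qquad d_j=2+\tfrac12\mu_{j'}(1-3\kappa_j).\end{aligned}$$

### B. Spins and frequencies

From here on, $\xi_j$, $g_j^{(3)}$ and $F$ are evaluated at $Y$. Define

$$\delta_j=\mu_j-\mu_{j'},\qquad \mathcal C=\operatorname{Re}(\zeta_1\bar\zeta_2),\qquad F\omega_j=\sum_{n\le3}o_j^{(n)}v^n+O(v^4).$$

Since $F(X)/F(Y)=1+O(v^4)$, the factor $F$ only rescales the frequencies at the orders needed.

**First order.** We have $o_j^{(0)}=a_j$. Equation (6) gives

$$o_j^{(1)}=d_jc_j-\mu_{j'}(c_1+c_2),\qquad w_j^{(1)}=\frac{c_j\zeta_{j'}}{\delta_j},\qquad z_j^{(1)}=-\frac{\mathcal C}{\delta_j}, \tag{18}$$

$$B^{(1)}_{w_j}=\frac{2c_j\zeta_{j'}}{3\delta^2},\qquad B^{(1)}_{z_j}=\frac{\zeta_j\bar\zeta_{j'}-\bar\zeta_j\zeta_{j'}}{3\delta^2}.$$

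**Second order.** Put

$$\sigma_j=o_{j'}^{(1)}-o_j^{(1)},\qquad E_j=\frac{c_{j'}\rho_j-c_j\rho_{j'}}{2\delta^2},\qquad H_j=\xi_{j'}+\frac{2\sigma_j}{3\delta_j}.$$

Inserting $B^{(1)}$ in $P_{z_j}=\frac34v(w_j\bar w_{j'}-\bar w_jw_{j'})+O(v^2)$ gives $\Pi P^o_{z_j}=-2v^2E_j+O(v^3)$. Adding the oscillating part, we find

$$z_j^{(2)}=E_j+\frac{H_j\,\mathcal C}{\delta_j}. \tag{19}$$

The secular part of the $w_j$ equation gives

$$o_j^{(2)}=a_j^{(2)}-\frac32c_j\xi_j-\frac{3}{4\delta_j}(\rho_{j'}+2c_1c_2). \tag{20}$$

In $w_{j'}^{(2)}$, the term with the weight of $\zeta_j$ is $y_j\zeta_j$, where

$$y_j=\frac{2\sigma_jc_{j'}-d_{j'}\rho_{j'}}{3\delta^2}+\frac{\xi_jc_{j'}}{\delta_j}.$$

**Third order.** The secular part of $w_j^{(2)}$ cancels between the two sides of (17). The term $g_jw_j$ contributes

$$g_j^{(3)}+d_j\Big(E_j-\frac{c_j\rho_{j'}}{2\delta^2}\Big)$$

to $o_j^{(3)}$. The term $vf_jz_jw_{j'}$ contributes

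$$\frac32\left[\frac{H_j\rho_{j'}}{2\delta_j}+c_jy_j+\frac{\xi_{j'}(\rho_{j'}+2c_1c_2)}{2\delta_j}-\frac{(\kappa_{j'}-1)c_j\rho_{j'}}{2\delta_j}\right].$$

The four terms come from $z_j^{(2)}$, from $w_{j'}^{(2)}$, from the mean of $\xi_{j'}$, and from its oscillation. The sum of the two contributions is

$$\begin{aligned}o_j^{(3)}={}&g_j^{(3)}+\frac{\sigma_j(\rho_{j'}+2c_1c_2)+d_jc_{j'}\rho_j-(2d_j+d_{j'})c_j\rho_{j'}}{2\delta^2}\\&+\frac{3}{4\delta_j}\Big[2\xi_{j'}\rho_{j'}+2(\xi_1+\xi_2)c_1c_2-(\kappa_{j'}-1)c_j\rho_{j'}\Big].\end{aligned}\tag{21}$$

### C. Angles

Let $S_+=\mu_1w_1+\mu_2w_2$ and $S_z=\mu_1c_1+\mu_2c_2$. Equation (17) implies

$$vS_+'=i(\eta+vS_z)W+O(v^3).$$

So (7) is solved through second order by $p=-vS_+/[2(\eta+vS_z)]$. Using (18),

$$p=-\sum_j\frac{v(1-v\tau_j)}{2\mu_{j'}}\,\zeta_j^\infty e^{i\Phi_j}+O(v^3),\qquad \tau_j=\frac{S_z}{\eta}+\frac{\mu_{j'}c_{j'}}{\mu_j\delta_j}. \tag{22}$$

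Next, $W=-2\,\omega\cdot Kp+O(v^3)$. Substituting in (7) gives $Q=O(v^2)$ and the coefficients of $F\omega_0$. The first two vanish, and

$$o_0^{(2)}=\sum_j\frac{a_j\rho_j}{2\mu_{j'}^2},\qquad o_0^{(3)}=\sum_j\frac{\rho_j\,(o_j^{(1)}-2a_j\tau_j)}{2\mu_{j'}^2}. \tag{23}$$

The three phases, for $b=0,1,2$, are

$$\begin{aligned}\Phi_b=-\frac5{32\eta}\bigg[&\frac{o_b^{(0)}}{3v^3}+\frac{o_b^{(1)}}{2v^2}+\frac{o_b^{(2)}-F_2o_b^{(0)}}{v}\\&-\big(o_b^{(3)}-F_2o_b^{(1)}-F_3o_b^{(0)}\big)\ln v\bigg]+O(v).\end{aligned}\tag{24}$$

The angles are

$$\beta=2\arctan|p|,\qquad \epsilon=\arg p,\qquad \alpha=\epsilon+\Phi_0+O(v^2).$$

Apply the theorem with $N=12$. For every fixed $\delta>0$ other than $\delta_1^*,\dots,\delta_5^*$, these formulas give the exact rotation with error $O(v)$ as $v\to0$, although the number of cycles diverges.

If the spins are specified at a reference velocity $v_0$, inverting (18) and (19) gives

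$$\begin{aligned}\zeta_j(v_0)&=w_j-\frac{v_0z_jw_{j'}}{\delta_j}+O(v_0^2),\\ c_j&=z_j+\frac{v_0(1-v_0H_j)}{\delta_j}\operatorname{Re}(w_1\bar w_2)+v_0^2E_j+O(v_0^3).\end{aligned}$$

Here $H_j$ and $E_j$ are evaluated on the given spins. The remainders change the phases accumulated after $v_0$ by $O(v_0)$.

### D. Checks and comparison

For a single spin, with $F=1$ and leading-order couplings, our $\omega_1+\omega_0$ equals $b_1[(\mu_2+vc_1)^2+v^2\rho_1]^{1/2}$ through $v^3$. This is the simple-precession rate [25], including the quadrupole term. For two black holes, Eqs. (18) and (19) give $z_1+z_2=c_1+c_2+O(v^3)$, as conservation of the effective spin requires [23].

We can now measure what the IMRPhenomPv3 dynamics omits. By (22), $\alpha=\Phi_j+\Phi_0+O(1)$ when body $j$ has the strictly larger in-plane spin $\mu_j\sqrt{\rho_j}$. Leading-order conservative dynamics sets $a_j^{(2)}$ and $g_j^{(3)}$ to zero. For the same $F$ and the same constants $I$, even the exact solution of those equations is off by

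$$\Delta\alpha=\frac{5\,a_j^{(2)}}{32\,\eta\,v}+O(\ln v).$$

Since $a_j^{(2)}>0$, this error grows without bound at low frequency. The remainder in (24) tends to zero.

## V. Discussion

We have replaced the two-spin angles of IMRPhenomPv3 by a sequence of elementary closed forms. They apply to precession equations of any PN order and to bodies with any quadrupole moments. Compared with pyEFPEHM, they need no evolution of slow variables and no freezing of spin-dependent coefficients, and their error is proved to fall faster than every power of $v$. Compared with direct integration, their cost per frequency at fixed order does not depend on the number of precession cycles. They can be evaluated on any frequency grid.

The result has four limitations.

1. The bound compares the angles with the exact solution of (1). It does not cover PN truncation, orbit averaging, the stationary-phase approximation or the merger.

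2. Condition (10) excludes equal masses. It also restricts the frequency range near equal masses, near the resonant values $\delta_n^*$, and for very unequal masses, where transitional precession can occur. MSA or numerical angles are still needed outside that range.

3. We have not computed values of $\theta$ and $C$. The improvement proved here is asymptotic at low frequency, and we do not certify an error at a given detector frequency.

4. We have not implemented the model or compared it with numerical relativity.

The natural use is for long signals. The closed form would cover the many early cycles and supply initial data to a numerical or calibrated description of the final ones.
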